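\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{#1}}
\DeclareMathOperator{\cNhd}{\bar{N}}
\DeclareMathOperator{\Nhd}{N}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Mec}{\mathcal M}
\newcommand{\Par}{\mathrm{Par}}

\title[The Number of Markov Equivalence Classes]{Leaves, Siblings, and the Number of Markov Equivalence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the number $a_n$ of Markov equivalence classes of acyclic digraphs with $n$ labeled vertices satisfies
  $\sum_k(-1)^k\binom nk T_k(2^{n-k})\,a_{n-k}=0$ for $n\geq1$, where $T_k$ is the Touchard polynomial. As far as we know, this is the first way to compute $a_n$ in polynomial time.

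  We also count the classes by edges and up to isomorphism, determine the limit of their average size, and sample uniformly from the classes with given numbers of vertices and edges.

  All of this follows from one bijection, modeled on the patch decomposition of graphs due to Fürnsinn, Gangl and Rubey. Their symmetry between siblings and tufts has a counterpart for Markov equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}
Correlation, as everybody is told sooner or later, does not imply causation. The causal diagrams $a\to b\to c$, $a\leftarrow b\leftarrow c$ and $a\leftarrow b\to c$ predict the same conditional independences, whereas $a\to b\leftarrow c$ predicts different ones. It is natural to ask how many causal explanations of $n$ variables can be told apart in this way. Our aim is to answer this question.

A \Dfn{DAG} is a finite directed graph without directed cycles. Its \Dfn{skeleton} is the underlying simple graph. An \Dfn{immorality} is a configuration $a\to c\leftarrow b$ in which $a$ and $b$ are distinct and not adjacent. We call $c$ its \Dfn{center} and $a$, $b$ its \Dfn{ends}. Two DAGs are \Dfn{Markov equivalent} if they have the same skeleton and the same immoralities. Verma and Pearl~\cite{VP} showed that this happens precisely when they encode the same conditional independences. We refer to a Markov equivalence class simply as a \Dfn{class}.

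Let $d_n$ be the number of DAGs and $a_n$ the number of classes with vertex set $\{1,\dots,n\}$, so that $d_0=a_0=1$. Robinson~\cite{Rob73} and Stanley~\cite{Sta} found that
\begin{equation}\label{eq:robinson}
  d_n=\sum_{k=1}^n(-1)^{k-1}\binom nk 2^{k(n-k)}d_{n-k}.
\end{equation}

The corresponding problem for $a_n$ goes back at least to Andersson, Madigan and Perlman~\cite{AMP}, who characterized the \Dfn{essential graphs} that represent the classes. Gillispie and Perlman~\cite{GP} obtained $a_n$ for $n\leq10$ by exhaustive computer enumeration. Steinsky~\cite{St03} counted the classes with a single member, and Gillispie~\cite{Gil} gave formulas for classes of restricted size. Later, Steinsky~\cite{St13} reached $n=13$ with a recursive enumeration of essential graphs. The size of a \emph{given} class can be computed in polynomial time~\cite{WBL}, but we are not aware of an earlier polynomial time method for the \emph{number} of classes.

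Let $S(k,j)$ be the number of partitions of a $k$-set into $j$ blocks, and let $T_k(x)\coloneqq\sum_jS(k,j)x^j$ be the \Dfn{Touchard polynomial}. Our main theorem says that it suffices to replace the $k$-th power in~\eqref{eq:robinson} with $T_k$.

\begin{theorem}\label{thm:main}
  For $n\geq1$, the number of Markov equivalence classes with $n$ labeled vertices is
  \[
    a_n=\sum_{k=1}^n(-1)^{k-1}\binom nk T_k\big(2^{n-k}\big)\,a_{n-k}.
  \]
  More generally, the polynomials $a_n(y)$ counting classes by the number of edges of their skeleton are determined by
  \begin{equation}\label{eq:edges}
    \sum_{n\geq0}a_n(y)\frac{x^n}{n!}
    \exp\Big(\sum_{b\geq1}\frac{(-x)^b}{b!}\,y^{\binom b2}(1+y^b)^n\Big)=1.
  \end{equation}
  In particular, $a_n$ and $a_n(y)$ can be computed in time polynomial in $n$.
\end{theorem}

To illustrate, we have $T_2(x)=x^2+x$, $T_3(x)=x^3+3x^2+x$ and $T_4(1)=15$, so that
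\[
  a_4=4\cdot8\cdot11-6\cdot20\cdot2+4\cdot22\cdot1-15=185.
\]
The values for $1\leq n\leq7$ are $1$, $2$, $11$, $185$, $8782$, $1067825$ and $312510571$, in agreement with~\cite{GP}.

Our approach is taken from Fürnsinn, Gangl and Rubey~\cite{FGR}, who build on work of Gessel and Li~\cite{GL}. Two vertices of a graph are \Dfn{siblings} if they have the same closed neighborhood. The patch decomposition of~\cite{FGR} handles leaves and siblings in a single functional equation. An arbitrary subset of the leaves receives a second sort $Y$, these leaves are removed, and siblings are grouped together. Substituting a virtual species for $Y$ then cancels the leaves, or restricts the way in which they occur.

To transfer this idea, we call a vertex a \Dfn{leaf} of a class if it is a sink of at least one of its members. Such vertices appear in the algorithm of Dor and Tarsi~\cite{DT}. We will see that adjacent leaves are siblings, and that any set of leaves can be removed and put back in a number of ways that depends only on the number of remaining vertices. Since every non-empty class has a leaf, the substitution $Y=-X$ yields Theorem~\ref{thm:main}.

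The same argument counts unlabeled classes, which is the analogue of Robinson's enumeration of unlabeled DAGs~\cite{Rob77}. For an integer partition $\lambda$, let $a_\lambda$ be the number of classes fixed by a permutation of cycle type $\lambda$, and let $z_\lambda$ be the order of the centralizer of this permutation. We write $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$ and $c_i(\lambda)=\sum_r\gcd(i,\lambda_r)$.

\begin{theorem}\label{thm:unlabeled}
  The numbers $a_\lambda$ are determined by
  \[
    \sum_\lambda a_\lambda\frac{p_\lambda}{z_\lambda}
    \exp\bigg(\sum_{i\geq1}\frac{2^{c_i(\lambda)}}{i}
    \Big(\exp\Big(-\sum_{j\geq1}\frac{p_{ij}}{j}\Big)-1\Big)\bigg)=1.
  \]
  In particular, the number $\sum_{\lambda\vdash n}a_\lambda/z_\lambda$ of unlabeled classes with $n$ vertices can be computed in time $e^{O(\sqrt n)}$.
\end{theorem}

The main result of~\cite{FGR} is a symmetry between two parameters of unlabeled connected graphs. It has a counterpart for classes. Let the \Dfn{sibling number} of a class be the largest number of leaves with a common closed neighborhood, and let its \Dfn{tuft number} be the largest number of leaves with a common open neighborhood.

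\begin{theorem}\label{thm:symmetry}
  For all positive integers $n$, $s$ and $t$, there are as many unlabeled classes on $n$ vertices with sibling number $s$ and tuft number $t$ as there are with sibling number $t$ and tuft number $s$.
\end{theorem}

Gillispie and Perlman predicted from their data that $a_n/d_n$ tends to a limit close to $0.267$. Schmid and Sly~\cite{SS} proved by probabilistic methods that a positive limit exists. We obtain a formula for it, together with an exponential rate of convergence. Let
\[
  \varphi_i(x)\coloneqq\sum_{k\geq i}S(k,k-i)\frac{(-x)^k}{k!\,2^{\binom k2}}
  \quad\text{and}\quad
  G(x)\coloneqq\sum_{n\geq0}a_n\frac{x^n}{n!\,2^{\binom n2}},
\]
and let $\rho\approx1.48808$ be the smallest positive zero of $\varphi_0$.

\begin{theorem}\label{thm:ratio}
  We have $a_n/d_n=\kappa+O(2^{-n})$, where
  \[
    \kappa=1-\sum_{i\geq1}\varphi_i(\rho)\,G(\rho/2^i).
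  \]
\end{theorem}

In Bayesian statistics one wants to average over classes rather than over DAGs, so that no model is counted twice~\cite{MAPV}. Suppose that rational weights $w(v,P)$ are given for $v\in V$ and $P\subseteq V\setminus\{v\}$, and let the weight of a DAG on $V$ be the product of $w(v,P)$ over all vertices $v$, with $P$ the set of parents of $v$. We call $w$ \Dfn{score equivalent} if
\begin{equation}\label{eq:score}
  w(u,P)\,w(v,P\cup\{u\})=w(v,P)\,w(u,P\cup\{v\})
\end{equation}
for all distinct $u,v\notin P$. This holds for weights of the form $f(P\cup\{v\})/f(P)$, such as the usual marginal likelihoods, and it implies that all members of a class have the same weight. Tian and He~\cite{TH} showed how to sum over all DAGs with $O(n3^n)$ operations. Summing over classes is hardly more expensive.

\begin{theorem}\label{thm:weights}
  For score equivalent weights, the total weight of all classes on an $n$-set can be computed with $O(n^23^n)$ arithmetic operations.
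\end{theorem}

Finally, He, Jia and Yu~\cite{HJY} introduced a Markov chain to sample sparse classes approximately, which was studied further by Bernstein and Tetali~\cite{BT}. The decomposition provides an exact sampler at every density.

\begin{theorem}\label{thm:sampling}
  Given $n$ and $0\leq m\leq\binom n2$, a uniformly random class with $n$ labeled vertices and $m$ edges can be generated in expected time polynomial in $n$.
\end{theorem}

\medskip

{\bf Outline.} In Section~\ref{sec:species} we fix notation for species and introduce the construction that replaces composition in our setting. Section~\ref{sec:decomposition} contains the decomposition. We deduce Theorems~\ref{thm:main} and~\ref{thm:unlabeled} in Section~\ref{sec:counting} and Theorem~\ref{thm:symmetry} in Section~\ref{sec:symmetry}. Theorems~\ref{thm:ratio}, \ref{thm:weights} and~\ref{thm:sampling} are proved in Sections~\ref{sec:ratio}, \ref{sec:weights} and~\ref{sec:sampling}, respectively. In Section~\ref{sec:towards} we indicate where the method stops.

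\section{Combinatorial Species}\label{sec:species}
We use the language of~\cite{BLL}. The reader who is only interested in labeled enumeration may skip this section, and read Theorem~\ref{thm:decomposition} as a statement about a bijection.

A \Dfn{species} $F$ assigns to each finite set $U$ a finite set $F[U]$ of structures, in a way compatible with relabeling. Its \Dfn{cycle index series} is $Z_F=\sum_\lambda\fix F[\lambda]\,p_\lambda/z_\lambda$, where $\fix F[\lambda]$ counts the structures fixed by a permutation of cycle type $\lambda$. Setting $p_i=x^i$ gives the generating series $\widetilde F(x)$ of unlabeled structures. A \Dfn{virtual species} is a formal difference of species. For species with two sorts $X$ and $Y$ we use the variables $p_i$ for the first sort and $q_i$ for the second. Substituting $-X$ for $Y$ then amounts to setting $q_i=-p_i$.

We write $E$ for the species of sets, and $E_{\geq1}$ and $E_{\leq s}$ for its restrictions by cardinality. The multiplicative inverse of $E$ is $E(-X)$, whose series of unlabeled structures is $1-x$. The species of set partitions is $\Par=E\circ E_{\geq1}$, and
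\begin{equation}\label{eq:par}
  Z_{\Par}=\exp\bigg(\sum_{i\geq1}\frac1i\Big(\exp\Big(\sum_{j\geq1}\frac{p_{ij}}j\Big)-1\Big)\bigg).
\end{equation}

\begin{example}\label{ex:classes}
  Let $\Mec(X,Y)$ be the species of classes whose leaves are of sort $Y$ and whose other vertices are of sort $X$. A structure of $\Mec(X,X+Y)$ on $(W,L)$ is then a class on $W\sqcup L$ in which all vertices of $L$, and possibly others, are leaves. Every non-empty DAG has a sink, so $\Mec(X,0)=1$.
\end{example}

\begin{example}\label{ex:attach}
  Let $F$ be a species with exactly one structure on the empty set. A structure of $\Mec\langle F\rangle$ on $(W,L)$ consists of a class on $W$, a decomposition $L=\bigsqcup_{P\subseteq W}L_P$ into possibly empty sets, and an $F$-structure on each $L_P$. We think of the latter as being attached to $P$.
\end{example}

Let $\mathcal O(\lambda)$ be the set of orbits of a permutation of cycle type $\lambda$, acting on the subsets of its ground set.

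\begin{proposition}\label{prop:series}
  We have
  \[
    Z_{\Mec\langle F\rangle}
    =\sum_\lambda a_\lambda\frac{p_\lambda}{z_\lambda}
    \prod_{O\in\mathcal O(\lambda)}Z_F\big(q_{|O|},q_{2|O|},q_{3|O|},\dots\big).
  \]
\end{proposition}
\begin{proof}
  Fix a permutation $\sigma$ of $W$ and a class fixed by $\sigma$. We have to enumerate the permutations $\tau$ of $L$ together with the families of $F$-structures fixed by $(\sigma,\tau)$. The labels attached to different orbits of $\sigma$ are permuted independently, so the series is a product over the orbits.

  Consider an orbit $P_1,\dots,P_\ell$. The sets $L_{P_1},\dots,L_{P_\ell}$ have a common size $j$ and are permuted cyclically by $\tau$. There are $(j\ell)!/j!$ ways to choose these sets together with the first $\ell-1$ bijections between them. It remains to choose the restriction of $\tau^\ell$ to $L_{P_1}$ and an $F$-structure fixed by it. Each $i$-cycle of this restriction corresponds to an $i\ell$-cycle of $\tau$. Dividing by $(j\ell)!$ and summing over $j$ gives $Z_F(q_\ell,q_{2\ell},\dots)$.
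\end{proof}

\section{A Decomposition of Markov Equivalence Classes}\label{sec:decomposition}
A class $M$ is determined by its skeleton and its immoralities. Adjacency, the open neighborhood $\Nhd(v)$ and the closed neighborhood $\cNhd(v)$ always refer to the skeleton. If $D$ is a member of $M$ and $W$ is a set of vertices, the immoralities of the induced DAG $D[W]$ are the immoralities of $M$ contained in $W$. Thus, the class of $D[W]$ does not depend on $D$. We denote it by $M[W]$.

Let us first describe leaves without reference to the members of a class.

\begin{lemma}\label{lem:leaf}
  A vertex $v$ is a leaf of $M$ if and only if
  \begin{enumerate}
  \item any two non-adjacent neighbors of $v$ are the ends of an immorality with center $v$, and
  \item $v$ is not an end of any immorality.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A sink of a DAG has both properties. Conversely, suppose that they hold. Take any member of $M$ and direct all edges at $v$ towards $v$. The result is acyclic and has the same skeleton, and the immoralities avoiding $v$ are unchanged. Its immoralities containing $v$ are exactly those listed in~(1). By~(1) and~(2), the same is true for $M$.
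\end{proof}

\begin{lemma}\label{lem:siblings}
  Adjacent leaves are siblings.
\end{lemma}
\begin{proof}
  Let $u$ and $v$ be adjacent leaves, and suppose that $w\in\cNhd(u)\setminus\cNhd(v)$. By property~(1) for $u$, there is an immorality $w\to u\leftarrow v$. This contradicts property~(2) for $v$. Hence $\cNhd(u)\subseteq\cNhd(v)$, and equality follows by symmetry.
\end{proof}

Borrowing a word from~\cite{FGR}, we call a maximal set of leaves with a common closed neighborhood a \Dfn{patch}. Each patch is a clique, and by Lemma~\ref{lem:siblings} there are no edges between different patches.

Let $M$ be a class on $W\sqcup L$ in which all vertices of $L$ are leaves. The non-empty intersections of $L$ with the patches form a set partition $\pi$ of $L$. All vertices of a block $B\in\pi$ have the same set $P_B$ of neighbors in $W$, and their closed neighborhood is $B\cup P_B$.

\begin{theorem}[Patch Decomposition of Classes]\label{thm:decomposition}
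  The map
  \[
    M\mapsto\big(M[W],\ \pi,\ (P_B)_{B\in\pi}\big)
  \]
  is a bijection from the classes on $W\sqcup L$ in which all vertices of $L$ are leaves to the triples consisting of a class on $W$, a set partition of $L$, and an arbitrary subset of $W$ for each block. Consequently,
  \[
    \Mec(X,X+Y)=\Mec\langle\Par\rangle.
  \]
\end{theorem}
\begin{proof}
  The triple determines the skeleton of $M$ and the immoralities contained in $W$. By Lemma~\ref{lem:leaf}, the immoralities meeting $L$ can be read off from the skeleton. Thus, the map is injective.

  Now let $\big(M',\pi,(P_B)_{B\in\pi}\big)$ be any triple. Choose a member of $M'$ and a linear order on each block. For each block $B$, add an arc from every vertex of $P_B$ to every vertex of $B$, and from every vertex of $B$ to every later vertex of $B$. No arc leaves a block, so the result is a DAG.

  Consider an immorality of this DAG that meets $L$. Its center lies in some block $B$, because no arc leaves a block. Its ends are non-adjacent vertices of $B\cup P_B$, so they both lie in $P_B$. Conversely, any two non-adjacent vertices of $P_B$ form an immorality with any center in $B$. Therefore, the class $M$ of the DAG does not depend on the linear orders. Since any vertex of a block can be placed last, all vertices of $L$ are leaves of $M$. The blocks are the connected components of the skeleton restricted to $L$, so $M$ is mapped to the given triple.

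  Finally, the bijection commutes with relabeling. Collecting, for each $P\subseteq W$, the blocks with $P_B=P$ turns a triple into a structure of $\Mec\langle\Par\rangle$.
\end{proof}

Note that no condition relates the sets $P_B$ to the class $M[W]$. This is the benefit of marking an arbitrary subset of the leaves, which may contain only a part of a patch. If $L$ is required to be the set of all leaves, such conditions do appear, see Lemma~\ref{lem:survive}.

\section{Labeled and Unlabeled Classes}\label{sec:counting}
In this section we set $Y=-X$ in the decomposition. For labeled classes we spell this out as an inclusion-exclusion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $n\geq1$, and consider the sum of $(-1)^{|L|}$ over all pairs $(M,L)$, where $M$ is a class on $\{1,\dots,n\}$ and $L$ is a set of leaves of $M$. Every $M$ has a leaf, so the sum vanishes. By Theorem~\ref{thm:decomposition}, a given set $L$ of size $k$ occurs in
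  \[
    a_{n-k}\sum_jS(k,j)\big(2^{n-k}\big)^j=a_{n-k}T_k\big(2^{n-k}\big)
  \]
  pairs. This proves the recurrence.

  The sum also vanishes if each edge has weight $y$. A block of size $b$ attached to $P$ accounts for $\binom b2+b|P|$ edges. Summing over $P\subseteq W$ gives the weight $y^{\binom b2}(1+y^b)^{|W|}$, and~\eqref{eq:edges} follows from the exponential formula.

  The coefficient of $x^n$ in~\eqref{eq:edges} expresses $a_n(y)$ in terms of its predecessors. To evaluate it we need polynomially many operations on polynomials of degree $O(n^2)$, whose coefficients have polynomially many bits.
\end{proof}

For example, \eqref{eq:edges} gives $a_2(y)=1+y$ and $a_3(y)=1+3y+6y^2+y^3$.

\begin{proof}[Proof of Theorem~\ref{thm:unlabeled}]
  Let $H_i=\exp\big(\sum_jq_{ij}/j\big)-1$. By~\eqref{eq:par}, the product in Proposition~\ref{prop:series} for $F=\Par$ equals
  \[
    \exp\Big(\sum_{O\in\mathcal O(\lambda)}\sum_{k\geq1}\frac{H_{k|O|}}k\Big)
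    =\exp\Big(\sum_{i\geq1}\frac{H_i}i\sum_{|O|\text{ divides }i}|O|\Big).
  \]
  If $\sigma$ has cycle type $\lambda$, the inner sum counts the subsets fixed by $\sigma^i$. Since $\sigma^i$ has $c_i(\lambda)$ cycles, it equals $2^{c_i(\lambda)}$. We now set $q_i=-p_i$. By Theorem~\ref{thm:decomposition} and Example~\ref{ex:classes}, the result is the cycle index series of $\Mec(X,0)=1$.

  Each exponential has constant term $1$. Thus, comparing coefficients of $p_\lambda$ expresses $a_\lambda$ in terms of the numbers $a_\mu$ with $|\mu|<|\lambda|$. There are $e^{O(\sqrt n)}$ partitions of size at most $n$, and all coefficients have polynomially many bits, which gives the running time.
\end{proof}

The cycle index series of the species of classes begins with
\begin{align*}
  1&+p_1+(p_1^2+p_2)+\big(\tfrac{11}6p_1^3+\tfrac52p_1p_2+\tfrac23p_3\big)\\
   &+\big(\tfrac{185}{24}p_1^4+\tfrac{31}4p_1^2p_2+\tfrac{17}8p_2^2+\tfrac53p_1p_3+\tfrac34p_4\big)+\dots
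\end{align*}
The series of unlabeled classes begins with $1+x+2x^2+5x^3+20x^4+142x^5+\dots$

\section{A Symmetry on Unlabeled Classes}\label{sec:symmetry}
By Proposition~\ref{prop:series}, the number of unlabeled $\Mec\langle F\rangle$-structures depends on $F$ only through $\widetilde F(x)$. As in~\cite{FGR}, we look for a virtual species $F$ that bounds the two parameters by $s$ and $t$, and for which $\widetilde F(x)$ is symmetric in $s$ and $t$.

Let a \Dfn{tuft} be a maximal set of leaves with a common open neighborhood.

\begin{lemma}\label{lem:disjoint}
  A patch and a tuft that both have at least two elements are disjoint.
\end{lemma}
\begin{proof}
  Suppose that $u$ shares a patch with $v\neq u$ and a tuft with $w\neq u$. Then $v\in\Nhd(u)=\Nhd(w)$, so $w\in\cNhd(v)=\cNhd(u)$. Hence $w\in\Nhd(u)=\Nhd(w)$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:decorated}
  Let $A$ and $B$ be species without structures on fewer than two labels. The species of classes with an $E\cdot(1+A)$-structure on each patch and an $E\cdot(1+B)$-structure on each tuft equals $\Mec\langle(1+B)\cdot E(A)\rangle(X,X)$.
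\end{lemma}
\begin{proof}
  Such a decoration selects, in each patch, either nothing or a subset carrying an $A$-structure. Similarly, it selects in each tuft either nothing or a subset carrying a $B$-structure. The selected subsets have at least two elements, so they are disjoint by Lemma~\ref{lem:disjoint}. We apply Theorem~\ref{thm:decomposition} to their union $L$.

  The blocks of $\pi$ with at least two elements are the subsets selected in patches. By Lemma~\ref{lem:disjoint}, each vertex $v$ selected in a tuft forms a singleton block, attached to $\Nhd(v)$. Thus, each $P\subseteq W$ receives a set of $A$-structures, and a $(1+B)$-structure on the union of the singleton blocks attached to it.

  Conversely, start with arbitrary data of this kind and form the corresponding class. Different blocks lie in different patches. The singleton blocks attached to $P$ have open neighborhood $P$, so they lie in one tuft, and different sets $P$ give different tufts. Therefore, the data arise from exactly one decoration.
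\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
  Consider the identity of cycle index series given by Lemma~\ref{lem:decorated}. If a class is fixed by $\sigma$, the number of its decorations fixed by $\sigma$ is a product of fixed point counts of $E\cdot(1+A)$ and $E\cdot(1+B)$, with one factor for each cycle of patches and each cycle of tufts. Hence, by Proposition~\ref{prop:series}, every coefficient on either side is a polynomial in the multiplicities of the molecular species in $A$ and $B$. These polynomials agree at all non-negative integers. Therefore, the identity also holds for virtual species $A$ and $B$ vanishing in degrees $0$ and $1$.

  For $s,t\geq1$ we may thus choose
  \[
    A=E_{\leq s}\cdot E(-X)-1\quad\text{and}\quad B=E_{\leq t}\cdot E(-X)-1.
  \]
  Then $E\cdot(1+A)=E_{\leq s}$ and $E\cdot(1+B)=E_{\leq t}$, so we are counting the classes with sibling number at most $s$ and tuft number at most $t$. On the other hand, $\widetilde A(x)=-x^{s+1}$ and $\widetilde B(x)=-x^{t+1}$, and consequently $\widetilde{E(A)}(x)=1-x^{s+1}$. The generating series of these unlabeled classes is therefore
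  \[
    \sum_\lambda a_\lambda\frac{x^{|\lambda|}}{z_\lambda}
    \prod_{O\in\mathcal O(\lambda)}\big(1-x^{(s+1)|O|}\big)\big(1-x^{(t+1)|O|}\big).
  \]
  This is symmetric in $s$ and $t$. Both parameters are positive on non-empty classes, so the theorem follows by taking differences.
\end{proof}

For example, among the $20$ unlabeled classes with four vertices, nine have parameters $(1,1)$, three have $(2,1)$ and three have $(1,2)$. Each of $(2,2)$, $(3,1)$, $(1,3)$, $(4,1)$ and $(1,4)$ occurs once.

\section{The Average Size of a Class}\label{sec:ratio}
Recurrence~\eqref{eq:robinson} is equivalent to
\[
  \sum_{n\geq0}d_n\frac{x^n}{n!\,2^{\binom n2}}=\frac1{\varphi_0(x)}.
\]
We use the classical fact that all zeros of the entire function $\varphi_0$ are real and positive, see~\cite{MFB}. Since $\varphi_0'(x)=-\varphi_0(x/2)$, the smallest zero of $\varphi_0'$ is $2\rho$. Thus, $\rho$ is a simple zero of $\varphi_0$, and by Rolle's theorem all other zeros are larger than $2\rho$.

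\begin{proposition}\label{prop:qdifference}
  For $|x|<\rho$ we have $\sum_{i\geq0}\varphi_i(x)\,G(x/2^i)=1$.
\end{proposition}
\begin{proof}
  Let $m=n-k$. We divide the recurrence of Theorem~\ref{thm:main} by $n!\,2^{\binom n2}$, and use
  \[
    \binom n2=\binom k2+\binom m2+km
    \quad\text{and}\quad
    2^{-km}T_k(2^m)=\sum_{i=0}^kS(k,k-i)\,2^{-im}.
  \]
  This gives the identity as formal power series. The series $G$ converges for $|x|<\rho$, because $a_n\leq d_n$. Moreover, $\sum_iS(k,k-i)\leq k!$, so the double series $\sum_i\varphi_i(x)$ converges absolutely and locally uniformly in $\mathbb C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
  Let $R(x)=1-\sum_{i\geq1}\varphi_i(x)G(x/2^i)$, so that $G=R/\varphi_0$. The function $R$ is analytic for $|x|<2\rho$. Hence, $G$ extends meromorphically to this disc, with at most a simple pole at $\rho$. Inserting this into the definition of $R$ shows that $R$ extends to $|x|<4\rho$, with at most a simple pole at $2\rho$. It follows that $G$ is meromorphic in a disc of radius larger than $2\rho$, with at most simple poles at $\rho$ and $2\rho$.

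  With $C=-1/\big(\rho\,\varphi_0'(\rho)\big)$ we obtain
  \[
    \frac{d_n}{n!\,2^{\binom n2}}=C\rho^{-n}+O\big((2\rho)^{-n}\big)
    \quad\text{and}\quad
    \frac{a_n}{n!\,2^{\binom n2}}=R(\rho)\,C\rho^{-n}+O\big((2\rho)^{-n}\big).
  \]
  Since $R(\rho)=\kappa$, the claim follows.
\end{proof}

Numerically, the first four terms of the sum in Theorem~\ref{thm:ratio} are about $0.79963$, $-0.06953$, $0.00282$ and $-0.00005$. This gives $\kappa\approx0.2671$, so that the average number of members of a class tends to $1/\kappa\approx3.74$.

\section{Weighted Sums and Prescribed Skeletons}\label{sec:weights}
An arc $u\to v$ is \Dfn{covered} if the parents of $v$ are precisely $u$ and the parents of $u$. Chickering~\cite{Chi} showed that any two members of a class are related by a sequence of reversals of covered arcs. By~\eqref{eq:score}, such a reversal preserves the weight, so the weight of a class is well-defined.

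\begin{proof}[Proof of Theorem~\ref{thm:weights}]
  Fix a linear order on $V$. For $U\subseteq V$, let $a(U)$ be the total weight of the classes on $U$. For a set $B=\{b_1<\dots<b_k\}$ and a set $L$, both disjoint from $W\subseteq V$, we put
  \begin{align*}
    \beta(B,W)&=\sum_{P\subseteq W}\prod_{i=1}^kw\big(b_i,P\cup\{b_1,\dots,b_{i-1}\}\big),\\
    \tau(L,W)&=\sum_{\pi\in\Par[L]}\prod_{B\in\pi}\beta(B,W).
  \end{align*}
  We evaluate the weight of a class on the DAG constructed in the proof of Theorem~\ref{thm:decomposition}. The argument for Theorem~\ref{thm:main} then yields
  \begin{equation}\label{eq:weighted}
    \sum_{L\subseteq U}(-1)^{|L|}\,\tau(L,U\setminus L)\,a(U\setminus L)=0
    \quad\text{for $U\neq\emptyset$.}
  \end{equation}

  For fixed $B$, all values $\beta(B,W)$ are obtained with $O(n2^{n-|B|})$ operations, by summing over one element of $V\setminus B$ at a time. For fixed $W$ and $L\neq\emptyset$ we have
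  \[
    \tau(L,W)=\sum_{\max L\in B\subseteq L}\beta(B,W)\,\tau(L\setminus B,W).
  \]
  For the sets $L$ whose maximum is the $(j+1)$-st element of $V\setminus W$, this is a subset convolution on a $j$-set. All values of such a convolution can be computed with $O(j^22^j)$ operations~\cite{BHKK}. Thus, all values $\tau(L,W)$ are obtained with $O(n^22^{n-|W|})$ operations. Summing over $B$ and over $W$ gives $O(n^23^n)$ operations, and solving~\eqref{eq:weighted} takes $O(3^n)$ more.
\end{proof}

The number $\mu(H)$ of classes with a given skeleton $H$ was studied by Radhakrishnan, Solus and Uhler~\cite{RSU}, mainly for trees, and by Sharma~\cite{Sha} for graphs of bounded degree and treewidth. It satisfies a recurrence of the same kind, valid for all graphs.

\begin{corollary}\label{cor:skeleton}
  For any graph $H$ with at least one vertex,
  \[
    \mu(H)=\sum_L(-1)^{|L|-1}\mu(H-L),
  \]
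  where the sum is over the non-empty sets of vertices $L$ in which any two adjacent vertices are siblings in $H$.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:siblings}, only such sets can consist of leaves. For each of them, exactly one choice of $\pi$ and $(P_B)_{B\in\pi}$ produces the edges of $H$ that meet $L$. By Theorem~\ref{thm:decomposition}, there are $\mu(H-L)$ classes with skeleton $H$ in which all vertices of $L$ are leaves. The claim follows by inclusion-exclusion.
\end{proof}

\section{Uniform Sampling}\label{sec:sampling}
A uniformly random DAG can be generated by first choosing the sizes of its successive layers of sinks, see Kuipers and Moffa~\cite{KM}. We proceed similarly with layers of leaves. In our case the size of a layer does not carry enough information, and the appropriate refinement takes too many values to be tabulated. We will therefore sample it one coordinate at a time.

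Let us first determine when a vertex remains a leaf.

\begin{lemma}\label{lem:survive}
  Let $M$ correspond to the triple $\big(M',\pi,(P_B)_{B\in\pi}\big)$. A vertex $v$ of $M'$ is a leaf of $M$ if and only if it is a leaf of $M'$ and either
  \begin{enumerate}
  \item $v\notin P_B$ for all blocks $B$, or
  \item $v\in P_B$ for exactly one block $B$, and $P_B$ is the closed neighborhood of $v$ in $M'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $v$ be a leaf of $M$. A sink remains a sink in an induced DAG, so $v$ is a leaf of $M'$. If $v\in P_B$, then $\cNhd(v)=B\cup P_B$ in $M$ by Lemma~\ref{lem:siblings}, which implies~(2).

  Conversely, choose a member of $M'$ with sink $v$, and extend it as in the proof of Theorem~\ref{thm:decomposition}. In case~(1), the vertex $v$ is still a sink. In case~(2), the same DAG is obtained from the construction for $L\cup\{v\}$, with the block $B\cup\{v\}$ attached to $P_B\setminus\{v\}$. Hence $v$ is a leaf of $M$.
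\end{proof}

A patch has \Dfn{shape} $(c,s)$ if it has $c$ vertices and its closed neighborhood has $s$ vertices. It is then incident with $e(c,s)\coloneqq\binom c2+c(s-c)$ edges. The \Dfn{profile} of a class with $n$ vertices is the array $h=(h_{c,s})_{1\leq c\leq s\leq n}$ counting its patches of each shape. For $r\geq0$ and $0\leq c\leq s$, let
\[
  g^{(r)}_{c,s}\coloneqq\sum_{b=\max(c,1)}^s(-1)^{b-c}\binom bc\binom r{s-b}y^{e(b,s)}\frac{x^b}{b!}.
\]

\begin{lemma}\label{lem:profile}
  The classes on an $n$-set with profile $h$ are counted, by edges, by
  \[
    N_n(h)=n!\,[x^n]\sum_{r=0}^na_r(y)\frac{x^r}{r!}
    \exp\Big(\sum_{s=1}^ng^{(r)}_{0,s}\Big)
    \prod_{1\leq c\leq s\leq n}\frac{\big(g^{(r)}_{c,s}\big)^{h_{c,s}}}{h_{c,s}!}.
  \]
\end{lemma}
\begin{proof}
  Give a patch of shape $(c,s)$ an indeterminate weight $u_{c,s}$. Put $u_{0,s}=1$ and $\hat u_{b,s}=\sum_c(-1)^{b-c}\binom bcu_{c,s}$. By binomial inversion, the weight of a patch $C$ of shape $(c,s)$ equals $\sum_{B\subseteq C}\hat u_{|B|,s}$. Expanding the product over all patches, the weight of a class becomes a sum over its sets of leaves $L$, in which each block $B$ contributes the factor $\hat u_{|B|,|B|+|P_B|}$. By Theorem~\ref{thm:decomposition}, the total weight of all classes is
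  \[
    n!\,[x^n]\sum_{r=0}^na_r(y)\frac{x^r}{r!}
    \exp\bigg(\sum_{1\leq b\leq s\leq n}\hat u_{b,s}\binom r{s-b}y^{e(b,s)}\frac{x^b}{b!}\bigg).
  \]
  The argument of the exponential equals $\sum_{s=1}^n\sum_{c=0}^su_{c,s}g^{(r)}_{c,s}$. It remains to extract the coefficient of $\prod u_{c,s}^{h_{c,s}}$.
\end{proof}

We call a tuple $(P_1,\dots,P_k)$ of sets of vertices of $M'$ a \Dfn{cover} if no vertex of $M'$ is a leaf after a block has been attached to each $P_i$. By Lemma~\ref{lem:survive}, this does not depend on the sizes of the blocks.

\begin{lemma}\label{lem:covers}
  Let $M'$ be a class with $n$ vertices and profile $h$. Prescribe the size of each of $P_1,\dots,P_k$, and suppose that $j_s$ of these sizes equal $s$. Then the number of covers is
  \[
    K_n(j,h)=\sum_{\ell=0}^n[t^\ell]\prod_{s=0}^n\Lambda_{s,\ell}\Big(\prod_{c=1}^sf_c^{\,h_{c,s}}\Big),
  \]
  where $f_c=1+(1+z)\big((1-t)^c-1\big)$, and $\Lambda_{s,\ell}$ is the linear map that replaces $z^i$ with $i!\binom{j_s}i\binom{n-\ell}s^{j_s-i}$ for $i\leq j_s$ and with $0$ otherwise.

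  Moreover, if $K_n(j,h)>0$, a uniformly random cover can be generated in expected time polynomial in $n+k$.
\end{lemma}
\begin{proof}
  We use inclusion-exclusion over a set $S$ of leaves of $M'$ that are required to remain leaves. The closed neighborhood $\cNhd(C)$ of a patch $C$ contains no leaves outside $C$. Thus, by Lemma~\ref{lem:survive}, the requirement holds if and only if each $P_i$ either avoids $S$ or equals $\cNhd(C)$ for a patch $C$ meeting $S$, and no such patch is used twice.

  In $f_c$, the variable $t$ marks the elements of $S$ in a patch, each with a sign, and $z$ records that the patch meets $S$ and is used. Suppose that $|S|=\ell$ and that $i$ patches with closed neighborhoods of size $s$ are used. They can be assigned to sets of size $s$ in $i!\binom{j_s}i$ ways, and each remaining set of size $s$ can be chosen in $\binom{n-\ell}s$ ways. This proves the formula.

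  To generate a cover we choose $P_1,P_2,\dots$ in turn, deciding on one element at a time. It suffices to count, in polynomial time, the covers with $P_1,\dots,P_{i-1}$ given and $I\subseteq P_i\subseteq J$ for given sets $I$ and $J$. We repeat the inclusion-exclusion, letting $j_s$ refer to $P_{i+1},\dots,P_k$ only. Now $S$ ranges over the subsets of those vertices that are still leaves after attaching blocks to $P_1,\dots,P_{i-1}$. A patch whose closed neighborhood is one of these sets cannot be used again, so we put $z=0$ in its factor.

  There are two possibilities for $P_i$. It may equal $\cNhd(C)$ for a patch $C$ that meets $S$ and has not been used. We treat the at most $n$ candidates compatible with $I$, $J$ and the prescribed size separately, putting $z=0$ and omitting the summand $1$ in the factor of $C$. Otherwise, $P_i$ avoids $S$. This forces $S\cap I=\emptyset$ and leaves $\binom{|J\setminus I|-|S\cap J|}{|P_i|-|I|}$ choices, so one further variable marking $S\cap J$ is enough. In each case the sum over $S$ is again a product over the patches, of polynomials in at most three variables.
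\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
  We describe a recursive procedure. Its input is a set $V$, a number $m$, and the profile $h^0$ of some class on $V$ with $m$ edges. Its output is a uniformly random class with these data. For $V=\emptyset$ there is nothing to do. Otherwise, we apply Theorem~\ref{thm:decomposition} to the set of all leaves. It shows that such a class consists of
  \begin{enumerate}
  \item a family of disjoint subsets of $V$, each tagged with a number, such that $h^0_{c,s}$ of them have size $c$ and tag $s$,
  \item a class $M'$ on the remaining $n'$ vertices with $m'=m-\sum h^0_{c,s}\,e(c,s)$ edges, and
  \item a cover of $M'$, with one set of size $s-c$ for each subset of size $c$ and tag $s$.
  \end{enumerate}
  All families in~(1) are equally likely, and we obtain one by cutting up a random permutation of $V$. Let $j$ record the sizes prescribed in~(3). By Lemma~\ref{lem:covers}, the number of covers depends on $M'$ only through its profile $h$. Thus, we choose $h$ with probability proportional to
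  \begin{equation}\label{eq:transition}
    K_{n'}(j,h)\cdot[y^{m'}]N_{n'}(h),
  \end{equation}
  generate $M'$ with profile $h$ recursively, and add a uniformly random cover. The result is uniform, and there are at most $n$ recursive calls.

  It remains to choose $h$ in polynomial time. By Lemmas~\ref{lem:profile} and~\ref{lem:covers}, the quantity~\eqref{eq:transition} equals
  \[
    n'!\sum_{r,\ell=0}^{n'}[x^{n'}y^{m'}t^\ell]\;a_r(y)\frac{x^r}{r!}
    \exp\Big(\sum_{s=1}^{n'}g^{(r)}_{0,s}\Big)
    \prod_{s=0}^{n'}\Lambda_{s,\ell}\bigg(\prod_{c=1}^s\frac{\big(g^{(r)}_{c,s}f_c\big)^{h_{c,s}}}{h_{c,s}!}\bigg).
  \]
  Summing over all values of one coordinate $h_{c,s}$ replaces the corresponding factor with $\exp\big(g^{(r)}_{c,s}f_c\big)$. Hence, the total weight of the profiles with any prescribed coordinates is obtained with polynomially many operations on power series in $x$, $y$, $t$ and $z$. These may be truncated at degree $O(n^2)$, and their coefficients have polynomially many bits. We can therefore choose the coordinates of $h$ one after the other, each from its exact conditional distribution.

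  The profile for the initial call is chosen in the same way, with probability proportional to $[y^m]N_n(h)$. Every random choice is made among polynomially many alternatives with known integer weights, and takes an expected polynomial number of coin flips.
\end{proof}

\section{Towards Other Graphical Models}\label{sec:towards}
Our argument needs two facts: every non-empty class has a leaf, and adjacent leaves are siblings. One might hope to treat chain graphs, which may have both directed and undirected edges, in the same way. However, the first fact fails for them. No chain graph equivalent to the undirected $4$-cycle has a vertex towards which both of its edges are directed, because this vertex would be the center of an immorality. Larger pieces would have to take over the role of leaves, and we do not know how to count the resulting classes in polynomial time.

Our proof of Theorem~\ref{thm:symmetry} relies on virtual species, and does not provide a bijection. Such a bijection cannot preserve the number of edges, since it has to interchange the classes whose skeletons are the complete and the edgeless graph.

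\end{document}
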